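\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}

\title[Enflo's theorem fails for operator spaces]{Martingale inequalities without uniform smoothness:\\ the Enflo--Pisier theorem fails\\ for operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct an operator space $E$ such that the vector-valued Schatten class $\Sch_2[E]$ is superreflexive, but $\Sch_2[\tilde E]$ is neither uniformly convex nor uniformly smooth for any $\tilde E$ completely isomorphic to $E$.
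Martingales with values in $\Sch_2[E]$ satisfy an $A_1$ Fefferman--Stein inequality, which breaks down if completely positive contractions act between the increments.
\end{abstract}
\maketitle

\section{Introduction}
A Banach space $X$ is \emph{$p$-smooth}, $1<p\le2$, if there is a constant $C$ with
\begin{equation}\label{eq:smooth}
\tfrac12\bigl(\norm{x+y}^p+\norm{x-y}^p\bigr)\le\norm x^p+C^p\norm y^p,\qquad x,y\in X.
\end{equation}
Extending a scalar result of Os\k{e}kowski \cite{Ose}, Zorin-Kranich \cite{ZK} proved that martingales $f$ in such a space satisfy
\begin{equation}\label{eq:A1}
\E(f^*w)\le C_X\,\E(S_pf\cdot w^*)
\end{equation}
for all weights $w$. Here $\cdot^*$ is the martingale maximal function and $S_pf$ is the $\ell^p$ norm of the sequence of increments.
Conversely, \eqref{eq:A1} implies that $X$ has an equivalent $p$-smooth norm, by Pisier's theorem \cite{Pis75}.
By the theorems of Enflo \cite{Enf} and Pisier, this happens for some $p>1$ exactly when $X$ is superreflexive, and exactly when $X$ has an equivalent uniformly convex norm.
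So in Banach spaces, the martingale inequality always comes from the geometry of a norm.

We ask whether this remains true for matrices with vector entries.
The entries then lie in an operator space $E$, Bochner spaces are replaced by Pisier's vector-valued Schatten classes $\Sch_r[E]$, and renormings by complete isomorphisms.
The question goes back to \cite[Chapter 4]{Pis98}, where $E$ is called \emph{uniformly OS-convex} if $\Sch_2[E]$ is uniformly convex: if $\Sch_2[E]$ is superreflexive, is $E$ completely isomorphic to a uniformly OS-convex space?

The answer is no.
Call a norm $\abs\cdot$ on $\Sch_2[E]$ \emph{monotone} if $\abs{(\Phi\otimes\mathrm{id}_E)x}\le\abs x$ for all $x$ and all completely positive contractions $\Phi\colon\Sch_2\to\Sch_2$.
Norms that come from operator space structures on $E$ are monotone.

\begin{theorem}\label{thm:main}
There is a separable operator space $E$ with the following properties.
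\begin{enumerate}
\item[(a)] For $1<r<\infty$, the space $\Sch_r[E]$ is superreflexive. In particular, it satisfies \eqref{eq:A1} for some $p>1$.
\item[(b)] No equivalent monotone norm on $\Sch_2[E]$ is uniformly convex or uniformly smooth.
\item[(c)] If $\tilde E$ is completely isomorphic to $E$ and $1<r<\infty$, then $\Sch_r[\tilde E]$ is neither uniformly convex nor uniformly smooth.
\end{enumerate}
\end{theorem}

The closest earlier results that we know are these.
\begin{enumerate}
\item Superreflexivity of $E$ itself is not the relevant hypothesis: there are Hilbertian $E$ for which $\Sch_2[E]$ is not superreflexive \cite[Chapter 4]{Pis98}.
\item Other parts of the local theory do carry over, such as the equivalence of $B$-convexity and $K$-convexity \cite{JP}. See also \cite{Lee} for type and cotype.
\item Completely positive contractions on noncommutative $L^r$ spaces need not have isometric dilations \cite{JL}. This suggests that they cannot always be analysed by means of martingales.
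\item Graphs of large girth, which we also use, recently led to a superreflexive Banach space whose sphere does not embed uniformly into a Hilbert space \cite{Sph}.
\end{enumerate}

Passing to noncommutative martingales does not restore the renorming theorem.
For a hyperfinite tracial von Neumann algebra $M$, the space $L^2(M;E)$ is finitely representable in $\Sch_2[E]$, and martingale differences are monotone basic sequences.
By part (a) and James's theorem \cite{Jam}, they satisfy an upper $\ell^p$ estimate for some $p>1$ and a lower $\ell^q$ estimate for some $q<\infty$.

\subsection{Non-martingale version}
In a $p$-smooth space, the inequality $\E(f^*w)\le C\,\E(S_pg\cdot w^*)$ also holds for the processes
\begin{equation}\label{eq:process}
f_0=0,\qquad f_i=\Phi_{i-1}f_{i-1}+(g_i-g_{i-1}),
\end{equation}
where $g$ is a martingale and the $\Phi_i$ are adapted contractions, see \cite{ZK,NV}.
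By renorming, it holds for some $p>1$ in $L^2(Y)$ whenever $Y$ is superreflexive and the $\Phi_i$ are positive contractions of $L^2$.
The noncommutative analogue of this statement is false.

\begin{corollary}
Let $E$ be as in Theorem~\ref{thm:main}.
For the processes \eqref{eq:process} in $\Sch_2[E]$, with $\Phi_i$ completely positive contractions of $\Sch_2$, the inequality $\E(f^*w)\le C\,\E(S_pg\cdot w^*)$ fails for every $p\in(1,2]$ and every $C$.
\end{corollary}
\begin{proof}
By duality and Doob's inequality, the weighted inequality would give $\E\norm{f_m}^p\le A\sum_{i\le m}\E\norm{g_i-g_{i-1}}^p$.
As in \cite{Pis75}, let
\[
\abs x^p:=\sup\Bigl(\E\norm{f_m}^p-2^{p-1}A\sum_{i\le m}\E\norm{g_i-g_{i-1}}^p\Bigr).
\]
The supremum is over all $m$ and all dyadic processes \eqref{eq:process}, started at $f_0=x$ instead of $0$.
This function is convex and $p$-homogeneous, and $\norm x^p\le\abs x^p\le2^{p-1}\norm x^p$.
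Inserting a first step $x\mapsto\Phi x$ shows that the norm $\abs\cdot$ is monotone.
Inserting a first step $x\mapsto x\pm y$ shows that it satisfies \eqref{eq:smooth}.
This contradicts Theorem~\ref{thm:main}(b).
\end{proof}

\subsection{Outline of the article}
Section~\ref{sec:facts} collects the standard facts that we need.

In Section~\ref{sec:space}, we define a map $u$ that records the edges of a graph pointing towards a given root.
We state two propositions about $u$ and deduce Theorem~\ref{thm:main} by factoring $u$ through a twisted sum of two superreflexive spaces.

In Section~\ref{sec:obstruction}, we show that $u$ detects a nearly flat segment of every monotone norm.

In Sections~\ref{sec:splitting} and~\ref{sec:tree}, we prove the splitting estimate that produces the twisted sum.
The edge labels are encoded at $L$ levels of very different dimensions.
The parts of these levels that we cannot approximate turn out to be essentially orthogonal, so they contribute only $L^{-1/2}$ in total.

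Appendix~\ref{sec:alphabet} contains a lemma about the encoding.

Constants implied by $\lesssim$ are absolute.

\section{General facts about operator spaces and graphs}\label{sec:facts}
We use the following facts. Those without a separate reference are in \cite{Pis98,Pis03}. Tensor factors $\mathrm{id}$ are omitted from the notation.
\begin{enumerate}
\item[(F1)] For a finite matrix $x$ over $E$,
\[
\norm x_{\Sch_2[E]}=\inf\{\norm a_4\norm z_{M_m(E)}\norm b_4: x=azb\}.
\]
For diagonal $x$, this is the $\ell^2$ norm of the entries.
A completely bounded map $u$ acts on $\Sch_2[\,\cdot\,]$ with norm $\norm u_\cb$.
The functor $\Sch_2[\,\cdot\,]$ respects subspaces, quotients and $\ell^2$ sums.
The spaces $\Sch_r[E]$, $1\le r\le\infty$, form a complex interpolation scale, and $\Sch_r[E]^*=\Sch_{r'}[E^*]$ for $1<r<\infty$.
\item[(F2)] A completely positive contraction of $\Sch_2$ is contractive on every $\Sch_2[E]$ \cite{Pis95}.
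\item[(F3)] Let $\mathcal C$ be a column Hilbert space with orthonormal basis $(\delta_i)$. A map $h$ from $\mathcal C$ to a space of matrices has $\norm h_\cb^2=\norm{\sum_ih(\delta_i)h(\delta_i)^*}$.
A map $u$ on $\ell^1(T)$ has $\norm u_\cb=\max_t\norm{u(\delta_t)}$.
\item[(F4)] Matrix norms on an operator space are determined by its complete contractions into matrix algebras.
On a full space of rectangular matrices, such a map has the form $x\mapsto U^*(x\otimes1_\cL)W$, with a finite-dimensional Hilbert space $\cL$ and contractions $U,W$.
\item[(F5)] Let $0<\alpha<1$. If one of $X_0,X_1$ is uniformly convex, then so is the complex interpolation space $(X_0,X_1)_\alpha$ \cite{CR}, and the real interpolation space $(X_0,X_1)_{\alpha,2}$ is superreflexive \cite{Bea}.
If $Y$ and $X/Y$ are superreflexive, then so is $X$ \cite{ELP}.
\end{enumerate}
The space $\Sch_2[\mathcal C]=OH\otimes_h\mathcal C\otimes_hOH$ is uniformly convex.
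Indeed, it is a complex interpolation space with the Hilbertian endpoint $\mathcal C\otimes_h\mathcal C\otimes_h\mathcal C$.

We write operators between Hilbert direct sums as block matrices $Z(x,y)$, and denote coordinate projections by $\one_A$.
If the indices lie in a graph, then $Z$ has \emph{propagation} at most $R$ if $Z(x,y)=0$ whenever $x$ and $y$ are more than $R$ apart.

\begin{lemma}\label{lem:columns}
If every block column of $Z$ has at most $m$ nonzero entries, then $\norm Z^2\le m\sup_x\norm{ZZ^*(x,x)}$.
\end{lemma}
\begin{proof}
Sum the inequality $\norm{(Z\xi)(x)}^2\le\norm{ZZ^*(x,x)}\sum_{y:Z(x,y)\ne0}\norm{\xi(y)}^2$ over $x$.
\end{proof}

The next lemma is standard, cf.\ \cite[Chapters 5 and 12]{BO}.
\begin{lemma}\label{lem:tree}
Let $Z$ be a block matrix on an infinite tree with degrees at most $D$.
\begin{enumerate}
\item[(a)] Keeping only the entries at distance exactly $r$ multiplies the norm by at most $2(r+1)$.
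\item[(b)] Suppose that $Z$ has propagation at most $R$ and that its compressions to all balls of radius $m$ have norm at most $2$. If $m$ is large in terms of $R$ and $D$, then $\norm Z\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x=x_0,x_1,\dots$ be the ray from $x$ to a fixed end.
Each kernel $\one[x_i=y_j]$ is a contractive Schur multiplier, and $\sum_{i+j=r}\one[x_i=y_j]$ is the indicator of $d(x,y)\in\{r,r-2,\dots\}$. This gives (a).

Let $\chi_z(x)=m^{-1/2}\one[z\in\{x_0,\dots,x_{m-1}\}]$.
Since $\sum_z\chi_z^2=1$, we have $\norm{\sum_z\chi_zZ\chi_z}\le2$.
The entries of this operator differ from those of $Z$ by at most $2R/m$, which gives (b).
\end{proof}

We use the homology covers of \cite{AGS}.
\begin{lemma}\label{lem:graph}
Let $N,D\ge2$ and $\gamma<\infty$.
There is a finite connected bipartite graph with degrees $N$ and $D$ on its two sides and girth at least $\gamma$, contained in a Hamming cube, such that the Hamming distance $d$ and the graph distance agree whenever either is less than $\gamma$.
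\end{lemma}
\begin{proof}
Given a connected graph with base vertex $x_0$, consider the pairs $(x,\xi)$, where $\xi$ is a set of edges with boundary $x+x_0$ modulo $2$. Note that $\xi$ determines $x$.
Join $(x,\xi)$ to $(x',\xi+xx')$ for each edge $xx'$.
This is a covering graph, contained in a cube.
A cycle in it projects to a closed non-backtracking walk that uses each edge an even number of times, so the girth at least doubles.
If $\abs{\xi+\xi'}$ is less than the girth of the base, then $\xi+\xi'$ is a path from $x$ to $x'$, and it lifts to a path from $(x,\xi)$ to $(x',\xi')$.
Now iterate, starting with the complete bipartite graph.
\end{proof}

\section{Construction of the space}\label{sec:space}
Fix an integer $k\ge3$, and let $\theta=e^{-1/k}$ and $L=k^2$.
We take $n$ large in terms of $k$, and then $\gamma$ large in terms of $k$ and $n$. Let
\[
K=n^2,\qquad\mathbb A=\prod_{\ell=1}^L\{1,\dots,K^\ell\}^n,\qquad D=\abs{\mathbb A},\qquad N=D/K^{L+2}.
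\]
Let $\cK=\bigoplus_{\ell=1}^L\cK_\ell$, where $\cK_\ell$ has the orthonormal basis $\delta_{\ell,i,b}$ with $i\le n$, $b\le K^\ell$.
We encode a letter $a=(a_{\ell,i})\in\mathbb A$ by the unit vector
\[
\omega(a)=\sum_{\ell=1}^L\omega_\ell(a),\qquad\omega_\ell(a)=(nL)^{-1/2}\sum_{i=1}^n\delta_{\ell,i,a_{\ell,i}}.
\]

Take a graph from Lemma~\ref{lem:graph}.
Let $T$ be its side of degree $N$, $V$ its side of degree $D$, and $\mathsf E$ its set of edges.
An edge $e$ has endpoints $\tau(e)\in T$ and $v(e)\in V$.
Label the edges at each $v\in V$ bijectively by $\mathbb A$, and write $\omega(e)$ for the vector of the label of $e$. Define
\begin{align*}
B&\colon\ell^2(V;\cK)\to\ell^2(\mathsf E),&(B\xi)(e)&=\omega(e)^*\xi(v(e)),\\
\Sigma&\colon\ell^2(\mathsf E)\to\ell^2(T),&(\Sigma\xi)(t)&=N^{-1/2}\sum_{\tau(e)=t}\xi(e).
\end{align*}
Then $\norm B\le\sqrt D$ and $\norm\Sigma=1$, and $\Psi:=\Sigma B$ is a real matrix whose rows are unit vectors.

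For a root $t\in T$, let $\pi_t$ be the projection onto the edges with $d(t,\tau(e))<d(t,v(e))$, and let $B_t=\pi_tB$.
Let $\phi_t$ be multiplication by $\theta^{d(t,\cdot)}$. The central object of the article is
\begin{equation}\label{eq:u}
u(t):=\phi_t\Sigma B_t\phi_t=\frac\theta{1-\theta^4}\bigl(\phi_t^2\Psi-\theta^2\Psi\phi_t^2\bigr).
\end{equation}
The identity holds entrywise, because $d(t,v(e))=d(t,\tau(e))\pm1$.

Let $\eps_0=(k^2D)^{-1}$ and choose $r_0$ with $\theta^{r_0}\sqrt D\le\eps_0$.
Let $\chi_t$ be the projection onto the ball of radius $r_0$ around $t$.
Each $v\in V$ adjacent to this ball has exactly one edge in the range of $\pi_t$. Hence
\begin{equation}\label{eq:u-bound}
\norm{\chi_t\Sigma B_t}\le1,\qquad\norm{(1-\chi_t)\phi_t\Sigma B_t}\le\eps_0,\qquad\norm{u(t)}\le2.
\end{equation}

Choose two unit vectors in $\mathbb R^2$ with inner product $\theta$.
Tensoring them along the coordinates of the cube, we get linearly independent unit vectors $\xi_x$, $x\in T\cup V$, with $\langle\xi_x,\xi_y\rangle=\theta^{d(x,y)}$.
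Let $G$ be the column space spanned by the $\xi_t\otimes\xi_t$, and let $F$ be the column space $\ell^2(\mathsf E)$.
Let $E_0=\ell^1(T)$, and let $E_1$ be the space of operators from $\ell^2(V;\cK)$ to $\ell^2(T)$. Define
\begin{align*}
u&\colon E_0\to E_1,&\delta_t&\mapsto u(t),\\
g&\colon E_0\to G,&\delta_t&\mapsto\xi_t\otimes\xi_t,\\
h&\colon F\to E_1,&\delta_e&\mapsto\Sigma\one_eB.
\end{align*}
By (F3), $\norm u_\cb\le2$, and $g,h$ are injective complete contractions.

The map $u$ has two properties that pull in opposite directions.

\begin{proposition}\label{prop:split}
Let $n$ and then $\gamma$ be sufficiently large.
Let $0<\eps\le1$, and let $\rho\colon E_1\to M_m$ be a complete contraction with $\norm{\rho h}_\cb\le\eps$.
Then there is a linear map $\zeta\colon G\to M_m$ with
\[
\norm\zeta_\cb\lesssim\eps^{-1/2},\qquad\norm{\rho u-\zeta g}_\cb\lesssim\eps^{1/8}.
\]
\end{proposition}

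\begin{proposition}\label{prop:flat}
Let $n$ and then $\gamma$ be sufficiently large.
Suppose that $u=u_2u_1$, where $u_1\colon E_0\to E$ and $u_2\colon E\to E_1$ have completely bounded norms at most $A$.
Let $\abs\cdot$ be a monotone norm on $\Sch_2[E]$ with $\norm\cdot\le\abs\cdot\le A\norm\cdot$.
Then there are $y^\pm\in\Sch_2[E]$ and $\lambda\le A^2$ with
\[
\abs{y^\pm}\le\lambda,\qquad\abs{(y^++y^-)/2}\ge\lambda-A^2/k,\qquad\abs{y^+-y^-}\gtrsim1/A.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:split} and~\ref{prop:flat}]
Bold letters denote vector-valued Schatten classes, for example $\mathbf G=\Sch_2[G]$.

\textbf{Step 1: dualization.}
Give $E_0$ the operator space structure induced by $x\mapsto(x,\eps^{-1}gx)\in E_0\oplus_2G$.
Give $E_1$ the structure of a quotient of $E_1\oplus_2F$ under $(y,z)\mapsto y+\eps^{-1}hz$.
Proposition~\ref{prop:split} applies to every matrix-valued complete contraction on this quotient.
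By (F4), the map $u$ has completely bounded norm $\lesssim\eps^{1/8}$ between the new structures.

Let $\alpha=1/16$. For $j\ge0$, $x\in\mathbf E_0$, $y\in\mathbf E_1$ and $z\in\mathbf F$, put
\[
a_j(x)^2=4^{-\alpha j}\bigl(\norm x^2+4^j\norm{gx}^2\bigr),\qquad b_j(y,z)^2=4^{\alpha j}\bigl(\norm y^2+4^{-j}\norm z^2\bigr).
\]
Taking $\eps=2^{-j}$ and using (F1), we can split $ux$ for every $x\in\mathbf E_0$ as
\begin{equation}\label{eq:lift}
ux=y+hz,\qquad b_j(y,z)\lesssim a_j(x).
\end{equation}

\textbf{Step 2: a twisted sum.}
The construction is in the spirit of \cite{JRW}.
Let $\mathcal Z_j$ be the space of triples $(x,y,z)\in E_0\oplus E_1\oplus F$ with $ux=y+hz$.
We embed it in $E_0\oplus_2G\oplus_2E_1\oplus_2F$ by
\[
(x,y,z)\mapsto\bigl(2^{-\alpha j}x,\ 2^{(1-\alpha)j}gx,\ 2^{\alpha j}y,\ 2^{(\alpha-1)j}z\bigr).
\]
Let $E^{(k)}\subset G\oplus E_1$ be the image of the $\ell^2$ sum of the $\mathcal Z_j$, $j\ge0$, under
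\[
(x_j,y_j,z_j)_j\mapsto\Bigl(\sum_jgx_j,\sum_jy_j\Bigr),
\]
with the quotient operator space structure.
The squared norm of an element of $\mathbf E^{(k)}$ is the infimum of $\sum_j(a_j(x_j)^2+b_j(y_j,z_j)^2)$ over its representations.
The map $u_1x=(gx,ux)$ factors through $\mathcal Z_0$.
With the second coordinate map $u_2$, we obtain
\begin{equation}\label{eq:factor}
u=u_2u_1,\qquad\norm{u_1\colon E_0\to E^{(k)}}_\cb+\norm{u_2\colon E^{(k)}\to E_1}_\cb\lesssim1.
\end{equation}

Regard $g$ and $h$ as inclusions, and let
\[
\mathbf G'=(\mathbf E_0,\mathbf G)_{\alpha,2},\qquad\mathbf F'=(\mathbf E_1,\mathbf F)_{\alpha,2}.
\]
Since the inclusions are contractive, the discrete $J$-method needs only half of the scales.
Thus $\mathbf G'$ consists of the sums $\sum_{j\ge0}gx_j$ with $(a_j(x_j))\in\ell^2$, and $\mathbf F'$ consists of the sums $\sum_{j\ge0}hz_j$ with $(b_j(hz_j,z_j))\in\ell^2$, with equivalent norms.
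By \eqref{eq:lift}, the first coordinate map $\mathbf E^{(k)}\to\mathbf G'$ is a quotient map up to absolute constants.

We claim that its kernel is $\{0\}\oplus\mathbf F'$, again up to absolute constants.
One inclusion is given by the triples $(0,hz_j,-z_j)$.
For the other, take a representation with $\sum gx_j=0$ and put $\bar x_j=\sum_{i\le j}x_i$.
Since $g\bar x_j=-\sum_{i>j}gx_i$, Young's inequality gives $\sum a_j(\bar x_j)^2\lesssim\sum a_j(x_j)^2$.
Split $u\bar x_j=y_j'+hz_j'$ as in \eqref{eq:lift}, and set $y'_{-1}=0$, $z'_{-1}=0$. Then
\[
z_j'':=z_j'-z_{j-1}'-z_j\quad\text{satisfies}\quad hz_j''=y_j-y_j'+y_{j-1}'.
\]
Since $y_j'\to0$, we have $\sum y_j=\sum hz_j''$. Moreover,
\[
\sum_jb_j(hz_j'',z_j'')^2\lesssim\sum_j\bigl(a_j(x_j)^2+b_j(y_j,z_j)^2\bigr).
\]
This proves the claim.

\textbf{Step 3: conclusion.}
Let $E_\infty$ be the $\ell^2$ sum of the finite-dimensional spaces $E^{(k)}$, $k\ge3$.
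By Step 2, $\Sch_2[E_\infty]$ has a subspace isomorphic to the $\ell^2$ sum of the spaces $\mathbf F'$, with quotient isomorphic to the $\ell^2$ sum of the spaces $\mathbf G'$.
The method $(\cdot,\cdot)_{\alpha,2}$ commutes with $\ell^2$ sums, and $\ell^2(\Sch_2[\mathcal C])$ is uniformly convex.
By (F5), $\Sch_2[E_\infty]$ is superreflexive.
So $E:=E_\infty\oplus_2E_\infty^*$ satisfies (a) for $r=2$, and then for all $r$ by interpolation.

Given an equivalent monotone norm on $\Sch_2[E_\infty]$, by \eqref{eq:factor} we can apply Proposition~\ref{prop:flat} for all $k$ with the same $A$.
Hence that norm is not uniformly convex.
The dual of a monotone norm is monotone, because transposes of completely positive contractions are completely positive contractions.
Hence no equivalent monotone norm on $\Sch_2[E_\infty^*]$ is uniformly smooth.
Restricting to the two summands gives (b).

If $\Sch_r[\tilde E]$ is uniformly convex or uniformly smooth, then so is $\Sch_2[\tilde E]$, by (F1), (F5) and duality.
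Its norm is monotone by (F2), so (c) follows from (b).
\end{proof}

\section{Flat segments of monotone norms}\label{sec:obstruction}
\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Let $\Pi$ be the projection of $\ell^2(T)$ onto the range of $\Psi$, and let $\Pi^\perp=1-\Pi$.
Write $\Psi=(\Psi\Psi^*)^{1/2}O$ with a partial isometry $O$ such that $OO^*=\Pi$.
Since $\abs VD=\abs TN$,
\[
\kappa:=\frac{\tr\Pi}{\abs T}\le\frac ND\dim\cK\le\frac{nL}{K^2},
\]
which tends to $0$ as $n\to\infty$. Put
\[
\sigma=\tfrac12(\Pi^\perp+\Psi\Psi^*),\qquad I_t=\frac1D\sum_{v\sim t}\one_v,\qquad A_t=\Pi^\perp\one_t\Pi^\perp+OI_tO^*.
\]
Then $\sum_tA_t=1$ and $\tr(\sigma\one_t)\le1$.
Also $\tr(\sigma A_t)\le1$, because $\tr(\Psi\one_v\Psi^*)=D/N$.
Hence the Gram matrices of the families $(\sigma^{1/4}\one_t\sigma^{1/4})_t$ and $(\sigma^{1/4}A_t\sigma^{1/4})_t$ in $\Sch_2$ have nonnegative entries and row sums at most $1$.
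By Schur's test, the completely positive maps
\[
\Phi_1x=\sum_tx(t,t)\,\sigma^{1/4}\one_t\sigma^{1/4},\qquad\Phi_2x=\sum_t\tr(x\sigma^{1/4}A_t\sigma^{1/4})\one_t
\]
are contractions of $\Sch_2$.
On diagonal matrices, $\Phi_2\Phi_1$ acts by the symmetric substochastic matrix
\[
\mathsf P(t,t')=\tfrac12\abs{\Pi^\perp(t,t')}^2+\frac{\#\{v:t\sim v\sim t'\}}{2ND}.
\]

Let
\[
x_0=\abs T^{-1/2}\sum_t\one_t\otimes u_1\delta_t,\qquad x_{j+1}=\Phi_2\Phi_1x_j.
\]
The sequence $\abs{x_j}$ is nonincreasing and $\abs{x_0}\le A^2$.
Fix $j<k$ with $\abs{x_{j+1}}\ge\abs{x_j}-A^2/k$, and set
\[
\lambda=\abs{x_j},\qquad y^+=\Phi_1x_j,\qquad y^-=(\Pi-\Pi^\perp)y^+(\Pi-\Pi^\perp).
\]
Since $\Pi$ commutes with $\sigma$ and with each $A_t$, we have $\Phi_2y^\pm=x_{j+1}$.
Monotonicity gives the first two claims.
For the third, it suffices to bound the norm of
\[
y:=\Pi^\perp y^+\Pi=\tfrac12\Pi^\perp(y^+-y^-)\Pi
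\]
from below.

For matrices $z,z'$ of the same shape as $\Psi$, let $\beta(z\otimes z')=\sum_{i,i'}z(i,i')z'(i,i')$.
This is the matrix coefficient of $z\otimes z'$ between two vectors of the form $\sum_i\delta_i\otimes\delta_i$.
Therefore $\abs{\beta(azb)}\le\norm a_2\norm z\norm b_2$ for $z\in M_m(E_1)$ and scalar matrices $a,b$.
The matrix $c=(\Psi\Psi^*)^{1/4}O$ has $\norm c_4=\abs T^{1/4}$.
By (F1) and H\"older's inequality,
\begin{equation}\label{eq:test}
\abs{\beta((u_2y)c)}\le A\abs T^{1/2}\norm y.
\end{equation}
On the other hand, $yc=2^{-1/2}\Pi^\perp x_j\Psi$, so
\begin{equation}\label{eq:value}
\sqrt2\,\abs T^{-1/2}\beta((u_2y)c)=\frac1{\abs T}\sum_{t,t_0}\mathsf P^j(t,t_0)\langle u(t_0)\Psi^*\delta_t,\Pi^\perp\delta_t\rangle.
\end{equation}
Replacing $\Pi^\perp\delta_t$ by $\delta_t$ changes this by at most $2\sqrt\kappa$.

The number $\langle u(t_0)\Psi^*\delta_t,\delta_t\rangle$ equals $\theta^{2d(t,t_0)+1}$ times the proportion of the edges at $t$ that lie in the range of $\pi_{t_0}$.
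It is always nonnegative.
If $d(t,t_0)\le2j$, then at most one edge is excluded, and it is at least $e^{-4}/2$.

Let $\mathsf P'\le\mathsf P$ be obtained by deleting the off-diagonal part of $\frac12\abs{\Pi^\perp(t,t')}^2$.
This matrix is symmetric, has propagation at most $2$, and has average row sum at least $1-\kappa$.
So the average row sum of $(\mathsf P')^j$ is at least $1-k\kappa$.
It follows that \eqref{eq:value} is at least
\[
\tfrac12e^{-4}(1-k\kappa)-2\sqrt\kappa\ge\tfrac14e^{-4}
\]
for large $n$. By \eqref{eq:test}, $\norm y\gtrsim1/A$.
\end{proof}

\section{The splitting estimate}\label{sec:splitting}
The operators $\Sigma,B,\pi_t,B_t$ also make sense on the universal covering tree of our graph, with the lifted labels and the tree distance.
There $\norm{B_t}\le1$.
We call an operator on the tree \emph{invariant} if it commutes with the deck transformations.
All operators are now tensored with the identity of an arbitrary finite-dimensional Hilbert space $\cL$.

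The key point is that $\Sigma B_tX$ hardly depends on the root $t$ if the rows of $X$ are small.

\begin{proposition}\label{prop:tree}
On the tree, let $X$ be an invariant contraction of $\ell^2(V;\cK\otimes\cL)$ with propagation at most $R$ and with $XX^*(v,v)\le\eps$ for all $v$.
\begin{enumerate}
\item[(a)] There is an invariant $\tilde X$ with $\sup_t\norm{\Sigma B_tX-\tilde X}\le2\sqrt{(R+1)\eps}$.
\item[(b)] If $n$ is large in terms of $L$ and $R$, then there is an invariant $\tilde X$ with $\sup_t\norm{\Sigma B_tX-\tilde X}\le\sqrt\eps+2L^{-1/2}$.
\end{enumerate}
In both cases, the propagation of $\tilde X$ is bounded in terms of $L,R,n$ only.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:split} assuming Proposition~\ref{prop:tree}]
Write $\rho(x)=U^*(x\otimes1_\cL)W$ as in (F4).
The isometry $J\delta_x=\delta_x\otimes\xi_x$ satisfies $\phi_t=J^*(\,\cdot\otimes\xi_t)$.
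Hence an expression $Z_1\phi_tZ_2\phi_tZ_3$ can be written as $Z(\,\cdot\otimes\xi_t\otimes\xi_t)$ with $\norm Z\le\prod_i\norm{Z_i}$.
By (F3), this means that
\begin{equation}\label{eq:through-G}
Z_1\phi_tZ_2\phi_tZ_3=\zeta(g\delta_t)\text{ for all }t,\qquad\norm\zeta_\cb\le\norm{Z_1}\norm{Z_2}\norm{Z_3}.
\end{equation}

If $\eps\le\eps_0$, then \eqref{eq:u} and \eqref{eq:through-G} give $\rho u=\zeta g$ with $\norm\zeta_\cb\lesssim k\sqrt D\le\eps^{-1/2}$.
From now on, let $\eps\ge\eps_0$.
All radii below are then bounded in terms of $k$ and $n$, so one choice of $\gamma$ works for all $\eps$ and $\rho$.

\textbf{Step 1: making the diagonal small.}
Let $Q$ be the block diagonal projection with blocks $Q(v)=\one_{[0,\eps]}(WW^*(v,v))$.
By (F3), the hypothesis on $\rho h$ says that $\norm{U^*\Delta U}\le\eps^2$, where $\Delta$ is block diagonal with blocks
\[
\Delta(t')=\frac1N\sum_{\tau(e)=t'}\omega(e)^*\,WW^*(v(e),v(e))\,\omega(e).
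\]
Let $Z=\chi_tu(t)(1-Q)$.
Each block column of $Z$ has at most one nonzero entry, so $ZZ^*$ is block diagonal.
Since $1-Q(v)\le\eps^{-1}WW^*(v,v)$, we get $ZZ^*\le\eps^{-1}\Delta$.
With \eqref{eq:u-bound}, this gives
\begin{equation}\label{eq:Q}
\norm{\rho(u(t))-U^*u(t)QW}\le\sqrt\eps+\eps_0.
\end{equation}

Let $H=QWW^*Q$ and $X=J^*(H\otimes1)J$, that is, $X(v,v')=\theta^{d(v,v')}H(v,v')$. Then
\begin{equation}\label{eq:X}
0\le X\le1,\qquad X^2(v,v)\le\eps,\qquad\phi_tH\phi_t=J^*(H\otimes\xi_t\xi_t^*)J\le X.
\end{equation}

\textbf{Step 2: passing to the tree.}
Let $R=R(\eps)$ be the least positive integer with $\sum_{r>R}2(r+1)\theta^r\le\eps$, so that $R\lesssim k\log(k/\eps)$.
Let $X_R$ be the part of $X$ at distance at most $R$.
Balls of radius $\gamma/5$ are isometric to balls in the tree.
By Lemma~\ref{lem:tree}(a), applied to $H$, the compression of $X-X_R$ to any such ball has norm at most $\eps$.

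Consider the rows of $X-X_R$ within distance $r_0+1$ of $t$. Their number is bounded independently of $\gamma$.
In each of them, the part outside the ball of radius $\gamma/5$ around $t$ has norm at most $\theta^{\gamma/5-r_0-1}$.
So, for large $\gamma$,
\begin{equation}\label{eq:trunc}
\norm{\chi_t\Sigma B_t(X-X_R)}\le2\eps.
\end{equation}

The operator $X_R$ lifts to an invariant operator of propagation at most $R$ on the tree.
By Lemma~\ref{lem:tree}(b), the lift has norm at most $3$.
We apply Proposition~\ref{prop:tree} to one third of it.
If $\eps\le k^{-4}$, then $R\lesssim\eps^{-1/2}$, and we use part (a).
If $\eps>k^{-4}$, then $L^{-1/2}\le\eps^{1/4}$, and we use part (b) with $R(k^{-4})$ in place of $R$. This requires only that $n$ is large in terms of $k$.

In both cases the error is $\lesssim\eps^{1/4}$.
In particular, $\norm{\tilde X}\le C_0$ on the tree, with an absolute constant $C_0$.

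\textbf{Step 3: returning to the finite graph.}
For large $\gamma$, the operator $\tilde X$ descends to the finite graph, where we keep its name. There,
\[
\norm{\chi_t(\Sigma B_tX_R-\tilde X)}\lesssim\eps^{1/4}.
\]
The norm of $\tilde X$ on the finite graph may be large, so we replace it by
\[
\hat X=\one_{[0,4C_0^2]}(\tilde X\tilde X^*)\tilde X,\qquad\norm{\hat X}\le2C_0.
\]
For fixed $j$ and large $\gamma$, the operator $\chi_t(\tilde X\tilde X^*)^{j+1}\chi_t$ can be computed on the tree. Therefore
\[
\norm{\chi_t(\tilde X-\hat X)}^2\le(4C_0^2)^{-j}\norm{\chi_t(\tilde X\tilde X^*)^{j+1}\chi_t}\le4^{-j}C_0^2.
\]
Choose $j$ with $2^{-j}\le\eps_0$.
Using also \eqref{eq:trunc}, \eqref{eq:u-bound} and $\norm{(1-\chi_t)\phi_t}\le\eps_0$, we obtain
\begin{equation}\label{eq:Xhat}
\sup_t\norm{\phi_t(\Sigma B_tX-\hat X)}\lesssim\eps^{1/4}.
\end{equation}

\textbf{Step 4: removing $X$.}
Let $s=\eps^{1/4}$ and $W_t=(X+s)^{-1}\phi_tQW$. By \eqref{eq:X},
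\[
\norm{W_t}^2\le\norm{X(X+s)^{-2}}\le1/s.
\]
We have $u(t)QW=\phi_t\Sigma B_t(X+s)W_t$.
So \eqref{eq:u-bound}, \eqref{eq:Q} and \eqref{eq:Xhat} give
\[
\sup_t\norm{\rho(u(t))-U^*\phi_t\hat X(X+s)^{-1}\phi_tQW}\lesssim\eps^{1/8}.
\]
By \eqref{eq:through-G}, the subtracted term is $\zeta(g\delta_t)$ with $\norm\zeta_\cb\lesssim\eps^{-1/4}$.
By (F3), the left-hand side equals $\norm{\rho u-\zeta g}_\cb$.
\end{proof}

\section{The estimate on the tree}\label{sec:tree}
We need one property of the vectors $\omega_\ell(a)$, which we regard as operators from $\cL$ to $\cK_\ell\otimes\cL$.
It is proved in Appendix~\ref{sec:alphabet}.

\begin{lemma}\label{lem:alphabet}
Let $0<\eta<1$, and let $n$ be large in terms of $L$ and $\eta$.
Let $\Theta(a)\ge0$, $a\in\mathbb A$, be operators on $\cK\otimes\cL$ with $\sum_a\Theta(a)\le5$.
Then there are operators $\tilde\omega_\ell(a),\hat\omega_\ell(a)\colon\cL\to\cK_\ell\otimes\cL$ such that, with
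\[
\mu_\ell(a)=\tilde\omega_\ell(a)^*\Theta(a)\tilde\omega_\ell(a),\qquad\mu_{<\ell}=\sum_{j<\ell}\mu_j,
\]
we have
\begin{gather}
\norm{\tilde\omega_\ell(a)}\le L^{-1/2},\qquad\norm{\tilde\omega_\ell(a)-\hat\omega_\ell(a)}\le\eta,\qquad\mu_\ell(a)\le\eta^2,\label{eq:al1}\\
\sum_a(\omega_\ell-\tilde\omega_\ell)(a)\,(\omega_\ell-\tilde\omega_\ell)(a)^*\le\eta^2N,\label{eq:al2}\\
\sum_a\hat\omega_\ell(a)\mu_{<\ell}(a)\hat\omega_\ell(a)^*\le\eta^2.\label{eq:al3}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
For an edge $e$, let $\br(e)$ be the component of the tree with $v(e)$ removed that contains $\tau(e)$.
Let $e_t(v)$ be the edge at $v$ whose branch contains $t$. Thus $\pi_t$ projects onto the edges $e_t(v)$.
Write $v\le_tv'$ if $v$ lies on the geodesic from $t$ to $v'$, or equivalently if $v'\notin\br(e_t(v))$.

For a family of operators $\psi(e)\colon\cL\to\cK\otimes\cL$, define $B[\psi]$ like $B$, with $\psi$ in place of $\omega$.
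Let $B_t[\psi]=\pi_tB[\psi]$, so that $\norm{B_t[\psi]}\le\sup_e\norm{\psi(e)}$.
We use two truncations:
\[
Z^+(e,v')=\one[v'\in\br(e)]\,Z(e,v'),\qquad X_t(v,v')=\one[v\le_tv']\,X(v,v').
\]
The first does not depend on the root. By definition,
\[
B_t[\psi]X=\pi_t(B[\psi]X)^++B_t[\psi]X_t.
\]
A nonzero entry $(e,v')$ of $(1-\pi_t)(B[\psi]X)^+$ has $v(e)\le_tv'$, and $e$ is determined by $v(e)$ and $v'$.
So each column has at most $R+1$ nonzero entries.
With $\Theta_1(e)=(X\one_{\br(e)}X^*)(v(e),v(e))$, Lemma~\ref{lem:columns} gives
\begin{equation}\label{eq:basic}
\norm{B_t[\psi]X-(B[\psi]X)^+-B_t[\psi]X_t}^2\le(R+1)\sup_e\norm{\psi(e)^*\Theta_1(e)\psi(e)}.
\end{equation}
The same lemma gives $\norm{X_t}^2\le(R+1)\eps$.
Since $\Theta_1(e)\le\eps$, part (a) follows with $\tilde X=\Sigma(BX)^+$.
We turn to part (b).

\textbf{Step 1: the operator $X_tX_t^*$.}
Set $Y(v,v)=0$. For an edge $e$ at $v$ and $v'\in\br(e)$, set
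\[
Y(v,v')=\bigl(X(1-\one_{\br(e)})X^*\bigr)(v,v').
\]
This is an invariant kernel of propagation at most $2R$.
The rows $v$ and $v'$ of $X_t$ have disjoint supports unless $v$ and $v'$ are comparable under $\le_t$. Hence
\begin{equation}\label{eq:XX}
X_tX_t^*=\Delta_t+Y_t+Y_t^*,\qquad Y_t(v,v')=\one[v'\le_tv]\,Y(v,v'),
\end{equation}
where $\Delta_t$ is block diagonal and $\norm{\Delta_t}\le\eps$.

For an edge $e$ at $v$, we have
\[
\Theta_2(e):=(Y\one_{\br(e)}Y^*)(v,v)\le2(XX^*\one_{\br(e)}XX^*)(v,v)+2\Theta_1(e).
\]
The branches at $v$ are disjoint, so the operators $\Theta(e)=\Theta_1(e)+\Theta_2(e)$ at $v$ have sum at most $5$.
We apply Lemma~\ref{lem:alphabet} at every $v$, making the same choices along each orbit of the deck group.
This gives invariant families $\tilde\omega_\ell(e)$, $\hat\omega_\ell(e)$ and $\mu_\ell(e)$.

Below, $o(1)$ denotes a term whose norm tends to $0$ as $\eta\to0$, at a rate that depends only on $L$ and $R$.

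\textbf{Step 2: an increasing family of cutoffs.}
Let $Z_\ell=(Z_\ell'\ \ Z_\ell'')$ be the row of two operators given by
\[
Z_\ell'=(B[\tilde\omega_\ell]Y)^+,\qquad Z_\ell''(e,e')=\one[v(e)\in\br(e')]\,Z_\ell'(e,v(e')).
\]
For $\xi\in\ell^2(V;\cK\otimes\cL)$, let $\Xi_t\xi=(\xi,-\xi')$, where $\xi'(e_t(v))=\xi(v)$ and $\xi'$ vanishes on all other edges.
Then $\norm{\Xi_t}=\sqrt2$ and
\[
(Z_\ell\Xi_t)(e,v')=\one[v'\le_tv(e)]\,Z_\ell'(e,v').
\]
If $v'\le_tv(e)$ and $v'\ne v(e)$, then $v'\in\br(e)$ exactly when $e=e_t(v(e))$. Therefore
\begin{equation}\label{eq:Z}
B_t[\tilde\omega_\ell]Y_t=Z_\ell\Xi_t.
\end{equation}

We regard a column $e'$ of $Z_\ell''$ as located at $v(e')$.
Then row $e$ of $Z_\ell$ is supported on columns located in $\br(e)$ within distance $2R$ of $v(e)$, and
\begin{equation}\label{eq:Zrow}
Z_\ell Z_\ell^*(e,e)=2\tilde\omega_\ell(e)^*\Theta_2(e)\tilde\omega_\ell(e)\le2\mu_\ell(e).
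\end{equation}
Define the invariant operators
\[
M_\ell=\sum_{j\le\ell}Z_jZ_j^*,\qquad P_\ell=M_\ell(M_\ell+\eta)^{-1}.
\]
By operator monotonicity, $0=P_0\le P_1\le\dots\le P_L\le1$.

We split $B_t=\mathrm I+\mathrm{II}+\mathrm{III}+\mathrm{IV}$, where
\begin{align*}
\mathrm I&=\sum_\ell B_t[\omega_\ell-\tilde\omega_\ell],&\mathrm{II}&=\sum_\ell P_{\ell-1}B_t[\tilde\omega_\ell],\\
\mathrm{III}&=\sum_\ell(P_\ell-P_{\ell-1})B_t[\tilde\omega_\ell],&\mathrm{IV}&=\sum_\ell(1-P_\ell)B_t[\tilde\omega_\ell].
\end{align*}

\textbf{Term I.}
At each vertex of $T$, at most one edge lies outside the range of $\pi_t$.
So the block columns of $\Sigma(1-\pi_t)B[\omega_\ell-\tilde\omega_\ell]$ have disjoint supports.
By \eqref{eq:al2}, each has norm at most $\eta$. Hence
\[
\Sigma\,\mathrm I=\sum_\ell\Sigma B[\omega_\ell-\tilde\omega_\ell]+o(1).
\]

\textbf{Term II.}
Let $Z=(Z_1\ \cdots\ Z_{\ell-1})$, and consider $B[\hat\omega_\ell]^*(1-\pi_t)Z$.
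A nonzero entry in row $v$ and in a column located at $v'$ has $v\le_tv'$ and $d(v,v')\le2R$.
The rows of $Z$ for different edges at $v$ have disjoint supports.
By \eqref{eq:Zrow} and \eqref{eq:al3}, row $v$ has squared norm at most $2\eta^2$. So Lemma~\ref{lem:columns} gives
\[
\norm{B[\hat\omega_\ell]^*(1-\pi_t)Z}^2\le2(2R+1)\eta^2.
\]
Now $P_{\ell-1}=(ZZ^*+\eta)^{-1}Z\cdot Z^*$, and the first factor has norm at most $\eta^{-1/2}$.
Thus $P_{\ell-1}(1-\pi_t)B[\hat\omega_\ell]=o(1)$.
Since $\norm{B_t[\tilde\omega_\ell-\hat\omega_\ell]}\le\eta$, we get
\[
\mathrm{II}=\sum_\ell P_{\ell-1}B[\hat\omega_\ell]+o(1).
\]

\textbf{Term III.}
Different levels are orthogonal, so $B_t[\tilde\omega_\ell]B_t[\tilde\omega_j]^*=0$ for $\ell\ne j$.
With \eqref{eq:al1}, this gives
\[
\norm{\mathrm{III}}^2\le\frac1L\norm[\Big]{\sum_\ell(P_\ell-P_{\ell-1})^2}\le\frac1L\norm{P_L}\le\frac1L.
\]

\textbf{Term IV.}
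The same orthogonality gives $\norm{\mathrm{IV}}\le1$. Moreover,
\[
\norm{(1-P_\ell)Z_\ell}^2\le\norm{\eta^2M_\ell(M_\ell+\eta)^{-2}}\le\eta.
\]
So $\mathrm{IV}\,Y_t=o(1)$ by \eqref{eq:Z}, and $\norm{\mathrm{IV}\,X_t}^2\le\eps+o(1)$ by \eqref{eq:XX}.
Applying \eqref{eq:basic} with $\psi=\tilde\omega_\ell$ and using $\mu_\ell\le\eta^2$, we obtain
\[
\norm[\Big]{\mathrm{IV}\,X-\sum_\ell(1-P_\ell)(B[\tilde\omega_\ell]X)^+}\le\sqrt\eps+o(1).
\]

\textbf{Conclusion.}
The invariant operator
\[
\tilde X=\Sigma\sum_\ell\Bigl(B[\omega_\ell-\tilde\omega_\ell]X+P_{\ell-1}B[\hat\omega_\ell]X+(1-P_\ell)(B[\tilde\omega_\ell]X)^+\Bigr)
\]
satisfies $\norm{\Sigma B_tX-\tilde X}\le\sqrt\eps+L^{-1/2}+o(1)$ for all $t$.
Fix $\eta=\eta(L,R)$ so that the last term is at most $L^{-1/2}/2$.
The operators $M_\ell$, and all factors of $\tilde X$ other than the $P_\ell$, have norm and propagation bounded in terms of $L,R,n$.
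We can therefore replace each $P_\ell$ by a polynomial in $M_\ell$, of degree bounded in terms of $L,R,n$, with a further error of at most $L^{-1/2}/2$.
\end{proof}

\appendix
\section{The encoding}\label{sec:alphabet}
\begin{proof}[Proof of Lemma~\ref{lem:alphabet}]
We keep $L$ fixed and let $n\to\infty$.
Let $\Theta^{(\ell)}(a)$ be the compression of $\Theta(a)$ to $\cK_\ell\otimes\cL$, and put
\[
s_\ell=K^\ell/N,\qquad\Gamma_\ell(a)=\one_{[0,s_\ell]}(\Theta^{(\ell)}(a)),\qquad\tilde\omega_\ell(a)=\Gamma_\ell(a)\omega_\ell(a).
\]
Then $\norm{\tilde\omega_\ell(a)}\le L^{-1/2}$ and $\mu_\ell(a)\le s_\ell/L$, and $s_\ell\to0$ because $D\ge K^n$. Also
\begin{equation}\label{eq:Gamma}
\sum_a(1-\Gamma_\ell(a))\le5/s_\ell\le5N/K,
\end{equation}
which gives \eqref{eq:al2}.
Since $\Gamma_\ell(a)$ commutes with $\Theta^{(\ell)}(a)$,
\[
\mu_\ell(a)\le\omega_\ell(a)^*\Theta^{(\ell)}(a)\omega_\ell(a)\le L^{-1}\tr_{\cK_\ell}\Theta^{(\ell)}(a).
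\]
Hence $\sum_a\mu_\ell(a)\le5nK^\ell/L$.

Now fix $\ell$, and abbreviate $\mu=\mu_{<\ell}$, $\omega=\omega_\ell$ and $\Gamma=\Gamma_\ell$. We have
\begin{equation}\label{eq:mu}
\mu(a)\le s_\ell/K,\qquad\sum_a\mu(a)\le5nK^{\ell-1}.
\end{equation}
For $i\le n$ and $b\le K^\ell$, let
\[
m_i(b)=\sum_{a:\,a_{\ell,i}=b}\mu(a),\qquad q_i(b)=\one_{(5n^{-1/2},\infty)}(m_i(b)).
\]
By \eqref{eq:mu}, the average of $m_i(b)$ over $b$ is at most $5/n$.
So the average of $q_i(b)$ is at most $n^{-1/2}$. Put
\[
\sigma(a)=\frac1n\sum_{i=1}^nq_i(a_{\ell,i}),\qquad\chi(a)=\one_{(n^{-1/4},\infty)}(\sigma(a)).
\]

Let $a$ be uniformly distributed, and expand $\E\sigma(a)^r$ as a sum over $r$-tuples of indices.
If exactly $j$ indices occur exactly once in a tuple, then by independence the expectation of the corresponding product has norm at most $n^{-j/2}$.
There are $O_r(n^{j+(r-j)/2})$ such tuples.
Hence $\norm{\E\sigma(a)^r}=O_r(n^{-r/2})$, and so $\norm{\E\chi(a)}=O_r(n^{-r/4})$.
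Since $s_\ell D/K\le n^{4L+2}$, the choice $r=16L+12$ gives
\begin{equation}\label{eq:chi}
\frac{s_\ell}K\norm[\Big]{\sum_a\chi(a)}=O_L(1/n).
\end{equation}

Let $q=\sum_{i,b}\delta_{\ell,i,b}\delta_{\ell,i,b}^*\otimes q_i(b)$, and define
\[
\check\omega(a)=\omega(a)-q\,\omega(a)(1-\chi(a)),\qquad\hat\omega_\ell(a)=\Gamma(a)\check\omega(a).
\]
Since $\omega(a)^*q\,\omega(a)=\sigma(a)/L$, we have $\norm{\hat\omega_\ell(a)-\tilde\omega_\ell(a)}\le n^{-1/8}$.
This completes the proof of \eqref{eq:al1}.

For \eqref{eq:al3}, write
\[
\hat\omega_\ell=(1-q)\omega+q\,\omega\chi-(1-\Gamma)\check\omega.
\]
It suffices to show that $\norm{\sum_a\psi(a)\mu(a)\psi(a)^*}\to0$ for each of these three summands $\psi$.
For the first, we use $\omega(a)\omega(a)^*\le\sum_i\delta_{\ell,i,a_{\ell,i}}\delta_{\ell,i,a_{\ell,i}}^*$, which gives the bound
\[
\max_{i,b}\norm{(1-q_i(b))m_i(b)}\le5n^{-1/2}.
\]
For the second, \eqref{eq:mu} and \eqref{eq:chi} give the bound $O_L(1/n)$.
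For the third, \eqref{eq:Gamma}, \eqref{eq:mu} and $\norm{\check\omega(a)}\le2$ give the bound $20/K$.
\end{proof}

\end{document}
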